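\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\KPI}{\mathsf{KPI}}
\newcommand{\VL}{\mathsf{V{=}L}}
\newcommand{\Coll}{\textsf{-Collection}}
\newcommand{\Sep}{\textsf{-Separation}}
\newcommand{\Fnd}{\textsf{-Foundation}}

\begin{document}
\title{Finite collection and the set-theoretic\\ Kaufmann-Clote question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\geq 1$, and let $\cM$ be a model of Kripke-Platek Set Theory with Infinity and $\VL$. Suppose that $\cM$ has a $\Sigma_{n+1}$-elementary end extension that satisfies $\Pi_{n-1}\Coll$ and has a new ordinal but no least one. The main theorem of McKenzie's paper \emph{The set-theoretic Kaufmann-Clote question} asserts that if $\cM$ satisfies \textsf{Powerset} and $\Pi_n\Coll$, then it satisfies $\Pi_{n+1}\Coll$. We show that, as stated, this is false for every $n$. We give a short direct proof of the exact correction: $\cM$ satisfies $\Pi_{n+1}\Coll$ if and only if it does so over the sets that it regards as finite. This condition is automatic when $\cM$ is $\omega$-standard. The proof is uniform in $n$ and does not use \textsf{Powerset}. It recovers McKenzie's negative answer to the Kaufmann-Clote question and extends it to the minimum model of $\KPI+\Pi_n\Coll$.
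\end{abstract}

\section{Introduction}

Collection can be measured by end extensions. For $n\geq 1$, Paris and Kirby \cite{pk78} characterise the countable models of $B\Sigma_{n+1}$ as those countable models of $I\Delta_0$ with a proper $\Sigma_{n+1}$-elementary end extension. In set theory, Kaufmann \cite[Theorem 1]{kau81} shows that a countable model of $\KPI+\VL$ has such an extension exactly when it satisfies $\Pi_n\Coll$. (The theories involved are recalled in section \ref{Sec:Background}.) How much collection the extension can be made to satisfy was asked by Kaufmann for $n=1$, and by Clote \cite{clo85} for arithmetic. Sun \cite{sun} answers Clote's question positively. McKenzie \cite{mckKC} formulates the set-theoretic version for all $n$.

\begin{question}\label{Q:KC}
Let $n\geq 1$. If $L_\alpha$ is countable and satisfies $\Pi_n\Coll$, must some proper $\Sigma_{n+1}$-elementary end extension of $L_\alpha$ satisfy $\Pi_{n-1}\Coll$?
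\end{question}

Call an end extension {\bf topless} if it has a new ordinal but no least new ordinal. McKenzie derives a negative answer to Question \ref{Q:KC} from the following assertion, which is the main theorem of his paper \cite[Theorem 1.4]{mckKC}.

\begin{statement}\label{St:Original}
Let $n\geq 1$. A model of $\mathsf{M}+\Pi_n\Coll+\VL$ satisfies $\Pi_{n+1}\Coll$ whenever it has a topless $\Sigma_{n+1}$-elementary end extension satisfying $\Pi_{n-1}\Coll$.
\end{statement}

Our aim is a simpler proof of this result. It cannot be proved in the generality stated, because it is false.

\begin{theorem}\label{Th:Counterexample}
Let $n\geq 1$. There are countable structures $\cM$ and $\cN$ such that $\cM\models\mathsf{M}+\Pi_n\Coll+\VL$, $\cN$ is a topless $\Sigma_{n+1}$-elementary end extension of $\cM$, $\cN\models\Pi_{n-1}\Coll$, and $\Pi_{n+1}\Coll$ fails in $\cM$.
\end{theorem}

The error is in \cite[Lemma 3.3]{mckKC}; see Remark \ref{Rem:Error}. To state the correction, let {\bf finite $\Pi_{n+1}\Coll$} be the scheme
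\[
a\text{ is finite}\ \land\ (\forall x\in a)\exists y\,\phi(x,y)\ \Rightarrow\ \exists b\,(\forall x\in a)(\exists y\in b)\,\phi(x,y),
\]
where $\phi$ is $\Pi_{n+1}$ and may have parameters. Finiteness is understood inside the model, so the scheme holds trivially in every $\omega$-standard model of $\KPI$.

\begin{theorem}[Main Theorem]\label{Th:Main}
Let $n\geq 1$ and let $\cM\models\KPI+\VL$. Suppose that $\cM$ has a topless $\Sigma_{n+1}$-elementary end extension $\cN$ that satisfies $\Pi_{n-1}\Coll$. Then $\cM$ satisfies $\Pi_{n+1}\Coll$ if and only if it satisfies finite $\Pi_{n+1}\Coll$.
\end{theorem}

The added condition is part of the desired conclusion. So Theorem \ref{Th:Main} proves Statement \ref{St:Original} for every model for which it is true, including all the models relevant to Question \ref{Q:KC}. It also drops the hypotheses \textsf{Powerset} and $\Pi_n\Coll$.

The argument in \cite{mckKC} treats $n=1$ and $n\geq 2$ separately. It finds a new cardinal in $\cN$, builds a second end extension using condensation or reflection, and applies a generalisation of a theorem of Simpson. For $n\geq 2$ it also uses a separation theorem obtained from admissible covers. None of this is needed here. We apply collection in $\cN$ directly, and use the fact that a set of pairwise incomparable pairs of ordinals is finite.

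Several ingredients come from earlier work. Bounding a universal quantifier by a new level of $L$, as in Lemma \ref{Lem:R}, is the device used in \cite[Theorem 3.1]{mck25}, which follows an argument of Enayat and generalises Simpson's result \cite[Remark 2]{kau81}. The finiteness of antichains is the ordinal form of Dickson's Lemma. The idea that standardness of $\omega$ can supply missing foundation appears in Enayat and McKenzie \cite[\S 3]{em22}; see also \cite{flw16} for fragments of foundation under $\VL$. The counterexample uses the Kirby-Paris method of cutting a nonstandard finite sequence \cite{kp77}, and its pattern of ascending and descending levels resembles Welch's nestings \cite[\S 4.2.2]{wel}.

Section \ref{Sec:Transfer} lists the few facts that we need to hold in the end extension. Section \ref{Sec:Main} proves the Main Theorem and applies it to minimum models. Section \ref{Sec:Counter} proves Theorem \ref{Th:Counterexample}.

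\section{Background}\label{Sec:Background}

We work in $\mathsf{ZFC}$ with a fixed natural number $n\geq 1$, and follow the notation of \cite{mckKC}. The theory $\mathsf{M}^-$ consists of \textsf{Extensionality}, \textsf{Emptyset}, \textsf{Pair}, \textsf{Union}, \textsf{Infinity}, transitive containment, \textsf{Set-Foundation} and $\Delta_0\Sep$. These axioms are $\Pi_2$. Adding the $\Pi_3$-sentence \textsf{Powerset} gives $\mathsf{M}$. Adding instead $\Delta_0\Coll$ and $\Pi_1\Fnd$ gives $\KPI$. Here $\Gamma\Fnd$ says that every nonempty $\Gamma$-definable class has an $\in$-minimal element.

We use the following standard facts; see \cite[2.4 and 4.13]{flw16} and \cite[I.4.4]{bar75}.

\begin{lemma}\label{Lem:Standard}
The theory $\mathsf{M}^-+\Pi_{n-1}\Coll$ proves $\Sigma_n\Coll$ and $\Delta_n\Sep$. In this theory the $\Sigma_n$-formulae and the $\Pi_n$-formulae are each closed, up to equivalence, under bounded quantification. \qed
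\end{lemma}

Over $\mathsf{M}^-$, separation for a class of formulae implies foundation for that class. Hence $\mathsf{M}^-+\Pi_n\Coll$ proves $\Sigma_n\cup\Pi_n\Fnd$, and in particular it includes $\KPI$.

In $\KPI$, the function $\beta\mapsto L_\beta$, the function $a\mapsto[a]^{<\omega}$ and the satisfaction relation for set structures are total and $\Delta_1$ (see \cite{bar75}). We fix a $\Sigma_1$-definition of $u=L_\beta$, so that $\VL$ is a $\Pi_2$-sentence. For each $k\geq 1$, truth of $\Pi_k$-formulae is $\Pi_k$-definable in $\KPI$. Consequently there is a $\Pi_k$-formula $Y\prec_k\mathbb{V}$ saying that the transitive set $Y$ is $\Sigma_k$-elementary in the universe. For $k=0$ this condition is trivially true.

We write $\cM\prec_k\cN$ for $\Sigma_k$-elementarity, and $\cM\prec_{e,k}\cN$ if in addition no element of $\cM$ gains members in $\cN$. An element of $\cN$ is {\bf old} if it belongs to $\cM$, and {\bf new} otherwise. Transitive sets are identified with their $\in$-structures.

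\section{The theory inherited by $\Sigma_2$-elementary end extensions}\label{Sec:Transfer}

Only $\Pi_2$-statements need to be transferred. In particular, we do not claim that the extension satisfies $\KPI$. Pairs of ordinals are ordered coordinatewise, and an {\bf antichain} is a set of pairwise incomparable pairs.

\begin{lemma}\label{Lem:Transfer}
Let $\cM\models\KPI+\VL$ and $\cM\prec_{e,2}\cN$. Then $\cN\models\mathsf{M}^-$, and the following hold in $\cN$.
\begin{itemize}
\item[(I)] The ordinals are linearly ordered. The map $\beta\mapsto L_\beta$ is a total, increasing, continuous $\Delta_1$-function that extends the one in $\cM$. Every set is an element and a subset of some $L_\beta$.
\item[(II)] If $a$ is old, then every finite subset of $a$ belongs to $([a]^{<\omega})^{\cM}$.
\item[(III)] Every antichain is finite.
\item[(IV)] If $F$ is finite and $Q\subseteq (F\times F)\times a$, then there is a finite $s\subseteq a$ such that $Q\cap((F\times F)\times s)$ has the same domain as $Q$.
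\end{itemize}
In particular, if $\xi$ is a new ordinal, then every old set belongs to $L_\xi^{\cN}$.
\end{lemma}

\begin{proof}
Being finite is a $\Sigma_1$-property. So these assertions are expressed by $\Pi_2$-sentences with old parameters, once we note that a total $\Sigma_1$-function is $\Delta_1$. It is therefore enough to check them in $\cM$, where (I) and (II) are clear. For (III), an antichain is the graph of a strictly decreasing function from ordinals to ordinals. If its domain had order type at least $\omega$, then its first $\omega$ values would form a set with no least element. Assertion (IV) is finite choice, proved by $\Sigma_1$-induction on $\omega$. The last sentence follows from (I), since $\xi$ exceeds every old ordinal.
\end{proof}

\section{Topless $\Sigma_{n+1}$-elementary end extensions}\label{Sec:Main}

Let $\cM$ and $\cN$ be as in Theorem \ref{Th:Main}, so that Lemmas \ref{Lem:Standard} and \ref{Lem:Transfer} apply to $\cN$. We first show that a failure of $\Pi_{n+1}\Coll$ in $\cM$ makes the new ordinals a $\Sigma_n$-class of $\cN$.

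\begin{lemma}\label{Lem:R}
Let $\phi(x,y)$ be a $\Pi_{n+1}$-formula with old parameters, and let $a$ be a set over which collection for $\phi$ fails in $\cM$. There is a relation $R(s,\beta,\tau)$, between sets $s\subseteq a$ and ordinals $\beta,\tau$ of $\cN$, that is $\Delta_n$ over $\cN$ and has the following properties.
\begin{itemize}
\item[(R1)] $R(s,\beta,\tau)$ holds if and only if $R(\{x\},\beta,\tau)$ holds for all $x\in s$. It remains true when $\beta$ or $\tau$ is increased.
\item[(R2)] If $s$ and $\beta$ are old, then $\exists\tau R(s,\beta,\tau)$ if and only if $\cM\models(\forall x\in s)(\exists y\in L_\beta)\phi(x,y)$.
\item[(R3)] $\exists\tau R(a,\beta,\tau)$ if and only if $\beta$ is new.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\phi$ as $\forall z\exists w\,\theta(x,y,z,w)$, where $\theta$ is $\Pi_{n-1}$. Fix a new ordinal $\xi$, and in $\cN$ let $R(s,\beta,\tau)$ be
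\[
(\forall x\in s)(\exists y\in L_\beta)(\forall z\in L_\xi)(\exists w\in L_\tau)\,\theta(x,y,z,w).
\]
This is $\Delta_n$ by Lemma \ref{Lem:Standard}, and (R1) is clear. Two applications of $\Sigma_n\Coll$ in $\cN$ give
\[
\exists\tau R(s,\beta,\tau)\iff(\forall x\in s)(\exists y\in L_\beta)(\forall z\in L_\xi)\exists w\,\theta.
\]
For old $x$ and $y$ we have
\[
\cM\models\phi(x,y)\iff\cN\models(\forall z\in L_\xi)\exists w\,\theta.
\]
From left to right this is $\Sigma_{n+1}$-elementarity. From right to left it is $\Sigma_n$-elementarity, because every old $z$ is in $L_\xi$. The two equivalences give (R2). They also give $\exists\tau R(a,\beta,\tau)$ for every new $\beta$, because each $x\in a$ has an old witness $y$, and $y\in L_\beta$. No old $\beta$ has this property, by (R2) and the failure of collection over $a$. This proves (R3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
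One direction is trivial. For the other, assume that finite $\Pi_{n+1}\Coll$ holds in $\cM$, but that collection for some $\Pi_{n+1}$-formula fails over $a$. Take $R$ from Lemma \ref{Lem:R}, and let $D=([a]^{<\omega})^{\cM}$.

In $\cN$, call $\langle\beta,\tau\rangle$ {\bf minimal} if it is coordinatewise minimal among the pairs satisfying $R(a,\beta,\tau)$. This is a $\Delta_n$-property. Every pair satisfying $R(a,\beta,\tau)$ lies above a minimal pair: use $\Delta_n\Sep$ to minimise first $\beta$ and then $\tau$. Since there is no least new ordinal, (R3) shows that the first coordinates of minimal pairs are new, and that there is one below any given new ordinal.

We claim that for every $s\in D$,
\begin{equation}\label{eq:Claim}
\text{there are minimal }\langle\beta,\tau\rangle,\ \langle\beta',\tau'\rangle\text{ with }\beta'<\beta\text{ and }R(s,\beta',\tau).
\end{equation}
Indeed, finite collection in $\cM$ and (R2) give an old $\gamma$ and some $\rho$ with $R(s,\gamma,\rho)$. Let $\delta$ be the least ordinal with $R(a,\delta,\rho)$, or any new ordinal if there is no such ordinal. In either case $\delta$ is new. Choose minimal pairs $\langle\beta,\tau\rangle$ and $\langle\beta',\tau'\rangle$ with $\beta'<\beta<\delta$. Then $R(a,\beta,\tau)$ holds and $R(a,\beta,\rho)$ fails, so $\rho<\tau$. Also $\gamma<\beta'$, since $\beta'$ is new. Hence $R(s,\beta',\tau)$ holds by (R1).

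Statement (\ref{eq:Claim}) is $\Sigma_n$. By $\Sigma_n\Coll$ and $\Delta_n\Sep$ in $\cN$, there is a set $F$ of minimal pairs that contains witnesses to (\ref{eq:Claim}) for every $s\in D$. It is an antichain, so it is finite in $\cN$ by Lemma \ref{Lem:Transfer}(III).

Suppose that $\langle\beta,\tau\rangle,\langle\beta',\tau'\rangle\in F$ and $\beta'<\beta$. The minimality of $\langle\beta,\tau\rangle$ gives $\neg R(a,\beta',\tau)$, so $\neg R(\{x\},\beta',\tau)$ for some $x\in a$. By $\Delta_n\Sep$ and Lemma \ref{Lem:Transfer}(IV), one finite set $s\subseteq a$ contains such an $x$ for each such choice of two members of $F$. By Lemma \ref{Lem:Transfer}(II), $s\in D$. But by (R1), $F$ contains no witnesses to (\ref{eq:Claim}) for this $s$, which is a contradiction.
\end{proof}

\begin{corollary}\label{Cor:Sufficient}
Under the hypotheses of Theorem \ref{Th:Main}, each of the following implies that $\cM\models\Pi_{n+1}\Coll$:
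\begin{itemize}
\item[(I)] $\cM$ is $\omega$-standard;
\item[(II)] $\cM$ satisfies $\Sigma_{n+2}$-induction on $\omega$;
\item[(III)] $\cN\models\Sigma_n\Fnd$.
\end{itemize}
\end{corollary}

\begin{proof}
Condition (I) implies (II). Assume (II), and let $f:k\to a$ enumerate a finite set such that $(\forall x\in a)\exists y\,\phi(x,y)$, where $\phi$ is $\Pi_{n+1}$. The assertion that some function $g$ on $m$ satisfies $(\forall i<m)\phi(f(i),g(i))$ is $\Sigma_{n+2}$. Induction on $m\leq k$ therefore proves finite $\Pi_{n+1}\Coll$, and Theorem \ref{Th:Main} applies. Under (III), property (R3) would produce a least new ordinal, so Lemma \ref{Lem:R} alone suffices.
\end{proof}

We now answer Question \ref{Q:KC}. Let $T$ be either $\mathsf{M}+\Pi_n\Coll$ or $\KPI+\Pi_n\Coll$, and let $\alpha$ be least such that $L_\alpha\models T$. Then $\alpha$ is countable, and $L_\alpha$ is the minimum model of $T$ \cite{gos80}. The next lemma is a standard reflection argument, included for completeness.

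\begin{lemma}\label{Lem:Minimum}
$L_\alpha$ does not satisfy $\Pi_{n+1}\Coll$.
\end{lemma}

\begin{proof}
Suppose that it does, and work in $L_\alpha$. Let $S(e,y)$ be a universal $\Pi_n$-formula, where $e$ codes a formula together with its parameters. Say that $\gamma'$ {\bf covers} $\gamma$ if $\gamma<\gamma'$ and
\[
(\forall e\in L_\gamma)\big(\exists y\,S(e,y)\Rightarrow(\exists y\in L_{\gamma'})S(e,y)\big).
\]
This relation is $\Pi_{n+1}$. Every ordinal has a cover, by collection for the $\Pi_{n+1}$-formula $S(e,y)\lor\forall y'\neg S(e,y')$. Let $\gamma_0=\omega$, and let $\gamma_{k+1}$ be the least cover of $\gamma_k$. This sequence is $\Sigma_{n+2}$-definable, so $\Sigma_{n+2}\Coll$ shows that its supremum $\delta$ is less than $\alpha$. The Tarski-Vaught test gives $L_\delta\prec_{n+1}L_\alpha$.

The transitive set $L_\delta$ satisfies $\mathsf{M}^-$ and \textsf{Foundation}. It satisfies \textsf{Powerset} if $L_\alpha$ does, since the existence of $\mathcal{P}(x)$ is $\Sigma_2$ in $x$. Suppose that $L_\delta\models(\forall x\in a)\exists y\,\phi(x,y)$, where $\phi$ is $\Pi_n$. Choosing $<_L$-least witnesses in $L_\delta$ gives a function $g\in L_\alpha$ on $a$ with $L_\alpha\models(\forall x\in a)\phi(x,g(x))$. The existence of such a function is $\Sigma_{n+1}$, so $L_\delta$ has one, and its range is a collecting set. Thus $L_\delta\models T$, contrary to the choice of $\alpha$.
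\end{proof}

\begin{theorem}\label{Th:Minimum}
No proper $\Sigma_{n+1}$-elementary end extension of $L_\alpha$ satisfies $\Pi_{n-1}\Coll$.
\end{theorem}

\begin{proof}
Suppose that $\cN$ is such an extension. It has a new ordinal, by Lemma \ref{Lem:Transfer}(I). It is not topless, by Corollary \ref{Cor:Sufficient}(I) and Lemma \ref{Lem:Minimum}. So it has a least new ordinal $\gamma$. This is a limit ordinal of $\cN$, and the members of $L_\gamma^{\cN}$ are exactly those of $L_\alpha$.

The statement that every set structure has a satisfaction relation is $\Pi_2$, so it holds in $\cN$. These relations are correct because $\cN$ is $\omega$-standard. Hence $\cN$ satisfies the $\Sigma_1$-statement that some $L_\beta$ is a model of $T$. Then so does $L_\alpha$, contrary to the choice of $\alpha$.
\end{proof}

For $T=\mathsf{M}+\Pi_n\Coll$, this is the conclusion of \cite[Theorems 4.9 and 5.5]{mckKC}, which is therefore correct. For $T=\KPI+\Pi_n\Coll$, it gives a negative answer to \cite[Question 6.2]{mckKC}.

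\section{Topless end extensions of $\omega$-nonstandard models}\label{Sec:Counter}

In this section we prove Theorem \ref{Th:Counterexample}. We build arbitrarily long finite configurations of levels of $L$, and then cut a configuration of nonstandard length in two places.

\begin{definition}
A {\bf level} is a set $L_\beta$ that satisfies $\KPI+\textsf{Powerset}$. Write $Y\lhd_k X$ if $Y\in X$ and $Y\prec_k X$. The {\bf height} of a level $X$ is the order type of the set of levels $Y$ with $Y\lhd_n X$. Write $X\equiv_P Y$ if $X$ and $Y$ satisfy the same sentences with parameters from $P$.
\end{definition}

If $Y\lhd_n X$ are levels, then the levels $Z\lhd_n Y$ are exactly the levels $Z\in Y$ with $Z\lhd_n X$. So if $X$ has finite height $k$, then for each $i\leq k$ there is a unique level $X[i]\prec_n X$ of height $i$. Moreover $X[k]=X$, and $X[i][j]=X[j]$ for $j\leq i$. These notions are defined from satisfaction in set structures, so they are $\Delta_1$ in $\KPI$ and absolute for levels.

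There are levels of every finite height. Indeed, by reflection there are arbitrarily large limit cardinals $\kappa>\omega$ of $L$ with $L_\kappa\prec_n L$. Each such $L_\kappa$ is a level, and the $(k+1)$st of them has height at least $k$.

\begin{lemma}\label{Lem:Reflect}
Let $X$ be a level of finite height $k$, and let $1\leq i<k$. There is a level $Y\lhd_{n-1}X[i]$ of height $k-1$ such that $Y[i-1]=X[i-1]$ and $Y[i]\equiv_{X[i-1]}X[i]$.
\end{lemma}

\begin{proof}
Let $P=X[i-1]$, and let $t$ be the theory of $X[i]$ with parameters from $P$. Since $X[i]\in X$ and $X$ is admissible, $t\in X$. Now $t$ is a subset of $u=\omega\times P^{<\omega}\in X[i]$. The powerset of $u$ in $X[i]$ is also its powerset in $X$, because $X[i]\prec_1X$. Hence $t\in X[i]$. Consider the statement
\begin{quote}
there is a level $Y\prec_{n-1}\mathbb{V}$ of height $k-1$ such that $Y[i-1]=P$ and $t$ is the theory of $Y[i]$ with parameters from $P$.
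\end{quote}
This is $\Sigma_n$, and its parameters lie in $X[i]$. It holds in $X$, with witness $X[k-1]$. So it holds in $X[i]$, and any witness there is as required.
\end{proof}

\begin{lemma}\label{Lem:Configuration}
For every natural number $c\geq 1$ there are levels
\[
A_0\lhd_nA_1\lhd_n\cdots\lhd_nA_c\lhd_{n-1}B_c\lhd_{n-1}\cdots\lhd_{n-1}B_1
\]
such that each $A_i$ has height $i$, and $A_i\equiv_{A_{i-1}}B_i$ for $1\leq i\leq c$.
\end{lemma}

\begin{proof}
Let $X_1$ be a level of height $2c$. For $1\leq i\leq c$, given $X_i$ of height $2c+1-i>i$, apply Lemma \ref{Lem:Reflect} to $X_i$ and $i$ to obtain $X_{i+1}$. Put $A_i=X_{c+1}[i]$ and $B_i=X_i[i]$.

The step from $X_j$ to $X_{j+1}$ leaves $X_j[i]$ unchanged for $i<j$. So $A_i=X_{i+1}[i]$ for all $i\leq c$, and Lemma \ref{Lem:Reflect} gives $A_i\equiv_{A_{i-1}}B_i$. For $i<c$ we have $B_{i+1}\prec_nX_{i+1}\lhd_{n-1}B_i$, and hence $B_{i+1}\lhd_{n-1}B_i$. Finally, $A_c=X_{c+1}\lhd_{n-1}B_c$.
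\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Counterexample}]
Choose an uncountable regular $\lambda$ such that $H_\lambda$ contains a configuration as in Lemma \ref{Lem:Configuration} for every $c$. Let $\cK$ be a countable $\omega$-nonstandard model of the theory of $H_\lambda$. Fix a nonstandard $c\in\omega^{\cK}$, and a configuration of length $c$ in $\cK$. We identify each of its levels with the substructure of $\cK$ formed by its members. For standard formulae, satisfaction in these substructures agrees with satisfaction as computed in $\cK$.

All indices below are at most $c$. Induction in $\cK$ gives {\bf overspill}: a $\cK$-definable property holds of all sufficiently large standard indices if and only if it holds of all sufficiently small nonstandard indices. Define
\[
\cM=\bigcup_{i\text{ standard}}A_i,\qquad\cN=\bigcup_{j\text{ nonstandard}}B_j.
\]
Both are transitive in $\cK$, and $\cM\subseteq A_c\subseteq\cN$, so $\cN$ is an end extension of $\cM$. For standard $i\geq 1$ and nonstandard $j$, the elementary chain argument gives
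\begin{equation}\label{eq:Chains}
A_i\prec_n\cM\prec_nA_j,\qquad B_j\prec_{n-1}\cN\prec_{n-1}B_i.
\end{equation}

\emph{$\cM$ satisfies $\mathsf{M}+\Pi_n\Coll+\VL$.} The axioms of $\mathsf{M}+\VL$ are $\Pi_3$, so they pass to the union of a $\Sigma_1$-elementary chain. Suppose that $\cM\models(\forall x\in a)\exists y\,\phi$, where $\phi$ is $\Pi_n$. By (\ref{eq:Chains}), this sentence holds in $A_j$ for every nonstandard $j$. By overspill, it holds in some $A_i$, with $i$ standard, that contains its parameters. Then $A_i$ is a collecting set in $\cM$.

\emph{$\cN$ satisfies $\Pi_{n-1}\Coll$.} Suppose that $\cN\models(\forall x\in a)\exists y\,\phi$, where $\phi$ is $\Pi_{n-1}$. By (\ref{eq:Chains}), this sentence holds in $B_i$ for every standard $i\geq 1$. By overspill, it holds in some $B_j$, with $j$ nonstandard, that contains its parameters. Since $B_j\in B_{j-1}\subseteq\cN$, the set $B_j$ is a collecting set in $\cN$.

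\emph{$\cM\prec_{n+1}\cN$.} Let $\sigma$ be a sentence $\forall z\exists w\,\theta$, where $\theta$ is $\Pi_{n-1}$, that is true in $\cM$. Choose a standard $k$ such that $A_k$ contains its parameters. For every standard $i>k$, $\sigma$ holds in $A_i$ because $A_i\prec_n\cM$, and so it holds in $B_i$ because $A_i\equiv_{A_{i-1}}B_i$. By overspill, $\sigma$ holds in $B_j$ for all sufficiently small nonstandard $j$. These $B_j$ exhaust $\cN$ and are $\Sigma_{n-1}$-elementary in it, so $\cN\models\sigma$. Thus $\Pi_{n+1}$-sentences pass from $\cM$ to $\cN$. In particular $\Pi_n$-sentences do, and hence so do $\Sigma_{n+1}$-sentences.

\emph{$\cN$ is topless.} Let $\alpha_i=A_i\cap\mathsf{Ord}$. For nonstandard $j$, the ordinal $\alpha_j$ lies in $\cN$ and is new. Any new ordinal exceeds $\alpha_i$ for all standard $i$. By overspill, it exceeds $\alpha_j$ for some nonstandard $j$.

\emph{$\Pi_{n+1}\Coll$ fails in $\cM$.} Let $\chi(k,Y)$ be the $\Pi_n$-formula saying that $Y$ is a level of height $k$ and $Y\prec_n\mathbb{V}$. For $k\in\omega^{\cK}$ and $Y\in A_i$, we have $A_i\models\chi(k,Y)$ exactly when $k<i$ and $Y=A_k$. By (\ref{eq:Chains}), $\cM\models\chi(k,Y)$ exactly when $k$ is standard and $Y=A_k$. Now $c$ belongs to $\cM$, and trivially
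\[
\cM\models(\forall k\in c)\,\exists Y\big(\chi(k,Y)\lor\forall Z\neg\chi(k,Z)\big).
\]
The formula in parentheses is $\Pi_{n+1}$. A collecting set for it would have every $A_k$ with $k$ standard as a member. This is impossible, since each element of $\cM$ is itself a member of one of these $A_k$.
\end{proof}

\begin{remark}\label{Rem:Error}
With its index shifted by one, \cite[Lemma 3.3]{mckKC} says that $\Sigma_n\cup\Pi_n\Fnd$ is axiomatised by $\Pi_{n+1}$-sentences over $\mathsf{M}^-+\Pi_{n-1}\Coll$. It is used in \cite[Theorems 3.5 and 3.7]{mckKC} to transfer foundation to the end extension. The structures above refute it. Both satisfy $\mathsf{M}^-+\Pi_{n-1}\Coll$, they agree on $\Pi_{n+1}$-sentences, and $\cM$ satisfies $\Sigma_n\cup\Pi_n\Fnd$. But $\Sigma_n\Fnd$ fails in $\cN$, by Corollary \ref{Cor:Sufficient}(III).

The faulty step treats
\[
(\exists y\in u)\big(\phi(y)\land(\forall w\in y)\neg\phi(w)\big),
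\]
for $\phi$ in $\Sigma_n\cup\Pi_n$, as a $\Pi_{n+1}$-formula. Absorbing the bounded existential quantifier uses $\Pi_n\Coll$, which is available in $\cM$ but is not assumed in $\cN$.
\end{remark}

\section{Questions}

McKenzie asks whether \textsf{Powerset} can be removed from Statement \ref{St:Original} \cite[Question 6.1]{mckKC}. By the results above, the answer is no in general, and yes for models of finite $\Pi_{n+1}\Coll$.

In the model $\cM$ of section \ref{Sec:Counter}, the standard natural numbers are $\Sigma_{n+1}$-definable, so $\Sigma_{n+1}\Sep$ fails. We do not know whether this is unavoidable.

\begin{question}
Is there a counterexample to Statement \ref{St:Original} that satisfies $\Sigma_{n+1}\Sep$?
\end{question}

The Main Theorem also leaves open the classification of the remaining models.

\begin{question}
Which countable models of $\KPI+\Pi_n\Coll+\VL$ in which finite $\Pi_{n+1}\Coll$ fails have a topless $\Sigma_{n+1}$-elementary end extension satisfying $\Pi_{n-1}\Coll$?
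\end{question}

\end{document}
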